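\documentclass[a4paper,10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the density version of Waring's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Salmensuu's theorem that a sufficiently dense set of $k$th powers is an asymptotic basis of order $O(k^2)$. The proof uses no transference principle and no restriction estimate. It also gives more: relative lower density greater than $\max(3/4,2^{-1/k})$ is enough, the order is at most $(4+o(1))k\log k$, and no congruence condition is needed.
\end{abstract}

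\section{Introduction}

\subsection{Statements of results}

This paper is about writing large integers as sums of $k$th powers taken from a prescribed dense set. Li and Pan \cite{LP} and Shao \cite{Sha} studied the corresponding question for primes by means of Green's transference principle \cite{Gre}, and Salmensuu \cite{Sal} brought that method to Waring's problem. Our purpose is to prove his theorem by a direct argument.

Fix an integer $k\ge2$. For a set $U$ of integers or of residue classes, put $U^{(k)}:=\{x^k:x\in U\}$. Write $[N]:=\{1,\dots,N\}$ and $\Z_q:=\Z/q\Z$. The relative lower density of $A\subseteq\N^{(k)}$ is
\[
\underline{\delta}(A):=\liminf_{N\to\infty}\frac{|A\cap[N]|}{|\N^{(k)}\cap[N]|}.
\]
Let $\omega(k)$ count the distinct primes dividing $k$. If $p$ is prime and $p^\tau$ is the exact power of $p$ dividing $k$, put $\eta(p):=\tau+2$ when $p=2$ and $\tau>0$, and $\eta(p):=\tau+1$ otherwise. With $M_w:=\prod_{p\le w}p^k$, set
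\[
R_k:=\prod_{p-1\mid k}p^{\eta(p)},\qquad
\mathcal Z_k:=\lim_{w\to\infty}\frac{|\Z_{M_w}^{(k)}|}{|(\Z_{M_w}^*)^{(k)}|}.
\]
The main theorem of \cite{Sal} reads as follows.

\begin{Theorem}[Salmensuu]\label{thm_main}
Suppose that $A\subseteq\N^{(k)}$ has $\underline\delta(A)>(1-\mathcal Z_k^{-1}/2)^{1/k}$ and that $s>\max(16k\omega(k)+4k+3,\,k^2+k)$ is an integer. Then every sufficiently large $n\equiv s\pmod{R_k}$ is a sum of $s$ elements of $A$.
\end{Theorem}

We deduce it from a stronger statement. Put
\[
L_k:=\sum_{\substack{p>2\\ p-1\mid k}}\big(p^{\eta(p)}+1\big),\qquad
s_k:=2\big\lfloor k\log(k^2/2)\big\rfloor+8k+8+L_k.
\]

\begin{Theorem}\label{thm_strong}
Suppose that $A\subseteq\N^{(k)}$ has $\underline\delta(A)>\max(3/4,2^{-1/k})$ and that $s\ge s_k$ is an integer. Then every sufficiently large integer is a sum of $s$ elements of $A$.
\end{Theorem}

We will see that $L_k\le4k\omega(k)$, so $s_k\sim4k\log k$. We will also see that every $s$ allowed in Theorem \ref{thm_main} is at least $s_k$. Hence the congruence condition there can be dropped, as was expected in \cite{Sal}.

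The later work on the subject that we know of also proceeds by transference. Gao \cite{Gao} treated powers of primes. Squares and prime squares were studied by Lim \cite{Lim}, by Lacey, Mousavi, Rahimi and Vempati \cite{LMRV} and by Zhao \cite{Zha}, among others. For $k=2$, Zhao needs only five summands when $\underline\delta(A)>5/6$.

\subsection{Outline of the proof of Theorem \ref{thm_strong}}

We divide the summands into three groups, which are handled independently. The sums from the first group cover an arithmetic progression in $[1,n/2]$ with $\gg n$ terms and a fixed difference $W$. We do not need to know where this progression lies. Subtracting two more summands from $n$ brings us near its middle, and subtracting the remaining ones, which have bounded size, corrects the residue class modulo $W$.

This removes the dense model, the pseudorandom majorant, the restriction estimate and the downsets of \cite{Sal}. Apart from elementary facts, we quote only Kneser's theorem and two standard pointwise bounds for $\sum_{x\le P}e(\alpha x^k)$. One of these bounds comes from Vinogradov's mean value theorem \cite{BDG}, on which \cite{Sal} also depends.

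The progression is found in Section \ref{sec_ap}. First we show that a sumset of $A$ has positive density, using diminishing ranges as in the work of Hardy, Littlewood and Vinogradov (see \cite[Chapter 5]{Vau}). One more summand then raises the density above $1/2$ on a long progression. This step adapts the Fourier analytic argument for S\'ark\"ozy's theorem \cite{Sar}. Griesmer \cite{Gri} proved results in the same spirit for equidistributed sequences.

Residue classes are treated in Section \ref{sec_local}, by an induction on the modulus that uses level sets. Inductions of this kind appear in \cite{LP,Sha,LMRV}. The closest result is the covering theorem of \cite{LMRV}, which uses $6k-2$ summands from a set containing more than half of the reduced $k$th power residues, for moduli free of primes with $p\mid k$ or $p-1\mid2k$. Here we group the summands in pairs, so that one averaging suffices to choose the level sets.

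\medskip
\noindent\textbf{Remark 1.} Non-reduced residue classes cannot be discarded. The integers having a prime factor at most $z$ have density tending to $1$ as $z\to\infty$, yet none of them is coprime to $M_w$ when $w\ge z$. Their $k$th powers show that the mean value lemma in Section 4.2 of the arXiv version of \cite{Sal} does not hold as stated. Section 6.1 of that paper treats the $k$th powers as equidistributed in $\Z_{M_w}^{(k)}$, whereas the share of a class is proportional to its number of $k$th roots. We measure density among the roots, as Zhao \cite{Zha} does for squares, and we rely on no result of \cite{Sal}.

\section{Notation}

For a subset $U$ of an abelian group, $jU$ is the set of sums of $j$ elements of $U$, with repetitions allowed, and $0U=\{0\}$. The subgroup of $\Z_q$ generated by $d$ is written $d\cdot\Z_q$. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to the nearest integer.

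For a finite non-empty $X\subseteq\Z$, let $\mu_X:=1_X/|X|$. For finitely supported functions on $\Z$ we put
\[
f*g(x):=\sum_yf(y)g(x-y),\qquad \widehat f(\alpha):=\sum_xf(x)e(\alpha x),\qquad \|f\|_2^2:=\sum_x|f(x)|^2.
\]
Implied constants, and the meaning of ``large'', may depend on $k$, $s$ and $A$.

\section{Proof of the main theorem}

Here we reduce both theorems to two propositions, which are proved in Sections \ref{sec_local} and \ref{sec_ap}.

\subsection{Definitions}

Let $A$ be as in Theorem \ref{thm_strong} and let $B:=\{x\in\N:x^k\in A\}$. Fix $\delta$ with $\max(3/4,2^{-1/k})<\delta<\underline\delta(A)$. Then
\begin{equation}\label{eq_density}
|B\cap[P]|\ge\delta P\quad\text{for all large }P\in\N.
\end{equation}
Since $(1+1/k)^k\ge2$, we also have $\delta>k/(k+1)$. Put
\[
m:=\lfloor k\log(k^2/2)\rfloor,\qquad t:=m+k+1,
\]
so that $s_k=(2t+2)+2+(6k+2+L_k)$. This notation stays in force throughout.

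\subsection{Key lemmas}

There is one statement for each group of summands.

\begin{Proposition}[Local problem]\label{prop_local}
If $r\ge6k+2+L_k$ and $W\in\N$, then $rA$ meets every residue class modulo $W$.
\end{Proposition}

\begin{Proposition}[Long progressions]\label{prop_ap}
There is $W\in\N$ such that, for all large $n$, the set $(2t+2)A\cap[1,n/2]$ contains an arithmetic progression with difference $W$ and $\gg n$ terms.
\end{Proposition}

\begin{Lemma}[Small gaps]\label{lem_gaps}
For every large $y$ there is $a\in2A$ with $a=y+O(y^{1-1/k})$.
\end{Lemma}

\begin{proof}
Let $P=\lfloor y^{1/k}\rfloor$, so that $P^k=y+O(P^{k-1})$. Let $E\subseteq[0,P^k]$ be the union of the real intervals $((x-1)^k,x^k]$ with $x\in B\cap[P]$. Their lengths increase with $x$, so $E$ has measure at least $|B\cap[P]|^k\ge\delta^kP^k>P^k/2$. Thus $E$ meets $P^k-E$, that is, $P^k=u+v$ with $u,v\in E$. Move $u$ and $v$ to the right endpoints of their intervals. This gives two elements of $A$ and changes the sum by $O(P^{k-1})$.
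\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm_strong} assuming Propositions \ref{prop_local} and \ref{prop_ap}]
Take $W$ from Proposition \ref{prop_ap} and let $r=s-2t-4$. By Proposition \ref{prop_local} we can fix a finite set $Y\subseteq rA$ that meets every class modulo $W$.

Let $n$ be large and let $z\le n/2$ be a middle term of the progression in Proposition \ref{prop_ap}. Lemma \ref{lem_gaps} gives $a\in2A$ with $n-a=z+O(n^{1-1/k})$. Choose $b\in Y$ with $n-a-b\equiv z\pmod W$. Since $n-a-b=z+o(n)$, this number belongs to the progression. Hence $n\in(2t+2)A+2A+rA=sA$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
We only have to compare the constants with those of Theorem \ref{thm_strong}. By the Chinese remainder theorem, $\mathcal Z_k$ is a product over the primes of factors that are at least $1$. When $k=2$, the factor at $2$ equals $2$. So the density threshold in Theorem \ref{thm_main} is at least $\sqrt3/2$ for $k=2$ and at least $2^{-1/k}$ for $k\ge3$. In both cases it is at least $\max(3/4,2^{-1/k})$.

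It remains to show that $s_k\le\max(u,v)$, where $u=16k\omega(k)+4k+4$ and $v=k^2+k+1$. If $k$ is odd, then $L_k=0$. If $k$ is even, each term of $L_k$ is at most $2\phi(p^{\eta(p)})$, and $\phi(p^{\eta(p)})$ divides $k$. At most $\omega(k)-1$ of the primes involved divide $k$, and the others give distinct divisors $p-1$. Since $\sum_{d\mid k}d\le k\prod_{p\mid k}\frac p{p-1}\le k(\omega(k)+1)$, we obtain
\[
L_k\le4k\omega(k),\qquad\text{and clearly}\qquad s_k\le4k\log k+7k+8+L_k.
\]
For $k\ge25$ we have $4k\log k+7k+8\le(3k^2+7k+7)/4$, so $s_k\le(u+3v)/4$. For $k\le24$ we have $4k\log k+7k+8\le20k+4$, so $s_k\le u$ if $k$ is odd or $\omega(k)\ge2$. Finally, for $k=2,4,8,16$ we have $s_k=30,66,136,318$ and $u=44,84,164,324$.
\end{proof}

\section{Local problem}\label{sec_local}

This section contains the proof of Proposition \ref{prop_local}. Call a prime $p$ \emph{exceptional} if $p-1\mid k$. In particular, $2$ is exceptional. When $q=q_1q_2$ with $(q_1,q_2)=1$, we identify the ring $\Z_q$ with $\Z_{q_1}\times\Z_{q_2}$, and write $U(x):=\{y\in\Z_{q_2}:(x,y)\in U\}$ for the fibre of $U\subseteq\Z_q$ over $x\in\Z_{q_1}$.

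\subsection{Moduli without exceptional primes}

A \emph{period} of a set $S$ is an element $g$ with $S+g=S$. Kneser's theorem \cite[Theorem 5.5]{TV}, applied to the successive partial sums, says the following. If $S_1,\dots,S_j\subseteq\Z_q$ are non-empty and their sum has no non-zero period, then
\begin{equation}\label{eq_kneser}
|S_1+\dots+S_j|\ge1+\sum_{i=1}^j(|S_i|-1).
\end{equation}

\begin{Lemma}\label{lem_pairs}
Suppose that $q$ has no exceptional prime factor. For $i\in[3k]$, let $U_i,V_i\subseteq\Z_q$ satisfy $|U_i|+|V_i|>q$. Then the set $S:=\sum_{i=1}^{3k}\big(U_i^{(k)}+V_i^{(k)}\big)$ is all of $\Z_q$.
\end{Lemma}

\begin{proof}
All the sets are non-empty, so the case $q=1$ is trivial. We use induction on $q$.

Suppose first that $q=q_1q_2$ with coprime $q_1,q_2>1$. For each $i$,
\[
\sum_{j=1}^{q_2}\Big(\big|\{x:|U_i(x)|\ge j\}\big|+\big|\{y:|V_i(y)|\ge q_2+1-j\}\big|\Big)=|U_i|+|V_i|>q_1q_2.
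\]
So for some $j$ the two subsets of $\Z_{q_1}$ on the left, call them $U_i'$ and $V_i'$, satisfy $|U_i'|+|V_i'|>q_1$. Let $(n_1,n_2)\in\Z_q$. The lemma for $q_1$ gives $x_i\in U_i'$ and $y_i\in V_i'$ with $\sum_i(x_i^k+y_i^k)=n_1$. As $|U_i(x_i)|+|V_i(y_i)|>q_2$, the lemma for $q_2$ gives elements of these fibres whose $k$th powers add up to $n_2$. Thus $(n_1,n_2)\in S$.

Now let $q$ be a power of a prime $p$, so $p\ge3$. The images of $U_i$ and $V_i$ modulo $q/p$ satisfy the hypothesis, so $S$ meets every class modulo $q/p$. If $S$ has a non-zero period, then $q/p$ is a period, and therefore $S=\Z_q$. By \eqref{eq_kneser}, it must have one if, for every $i$,
\[
h_i:=|U_i^{(k)}|+|V_i^{(k)}|-2\ge q/(3k).
\]

To prove this inequality, note that $x\mapsto x^k$ is $d$-to-one on the cyclic group $\Z_q^*$, where $d=(k,\phi(q))\le k$. Since $p-1\nmid k$, we have $d\le\phi(q)/2<q/2$. Partition $\Z_q$ into the fibres of this map and one further part, consisting of the $q/p$ non-units. Elements of different parts have different $k$th powers, so a set $U$ meets at most $|U^{(k)}|$ parts. Hence
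\[
q<|U_i|+|V_i|\le2\max(d,q/p)+dh_i.
\]
If $d\le q/p$, this gives $dh_i>q/3$. Otherwise $q<(2+h_i)d$, which forces $h_i\ge1$ and so again $q<3dh_i$. In both cases $h_i>q/(3k)$.
\end{proof}

\subsection{Exceptional primes}

\begin{Lemma}\label{lem_exceptional}
Let $q>1$ be a power of an exceptional prime $p$. Suppose that $V\subseteq\Z_q$ has $|V|>3q/4$, and that $T\subseteq\Z_q$ contains both a unit and a non-unit. Then $2V^{(k)}+jT^{(k)}=\Z_q$ for all $j\ge p^{\eta(p)}-1$.
\end{Lemma}

\begin{proof}
Let $H=p^{\eta(p)}\cdot\Z_q$. The group $\Z_q^*$ is cyclic for odd $p$ and is generated by $-1$ and $5$ for $p=2$, from which one reads off that $(\Z_q^*)^{(k)}=1+H$. The set $V$ omits fewer than $q/4\le\phi(q)/2$ units, so $V^{(k)}$ contains more than half of $1+H$. By the pigeonhole principle, $2V^{(k)}\supseteq2+H$.

Let $x\in T$ be a non-unit and $y\in T$ a unit. Then $jT^{(k)}$ contains $jx^k+i(y^k-x^k)$ for $0\le i\le j$. Since $y^k-x^k$ is a unit, these elements meet every coset of $H$.
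\end{proof}

\subsection{Conclusion}

The inductive step below is the argument used to combine Waring pairs in \cite[Section 5]{Sal}.

\begin{proof}[Proof of Proposition \ref{prop_local}]
For even $q$, let $r(q):=6k+2+\sum(p^{\eta(p)}+1)$, where the sum is over the odd exceptional primes dividing $q$. We claim that
\[
r(q)U^{(k)}=\Z_q\quad\text{whenever }U\subseteq\Z_q\text{ and }|U|\ge\delta q.
\]
By \eqref{eq_density}, this applies to the image of $B$ modulo $q=2W$. The proposition then follows, since $r(q)\le r$.

We use induction on the number of odd exceptional primes dividing $q$. Let $p$ be one of them, or let $p=2$ if there are none. Write $q=q_1q_2$, where $q_1$ is a power of $p$ and $p\nmid q_2$. The projection $V$ of $U$ to $\Z_{q_1}$ has $|V|\ge\delta q_1$.

Suppose that $p=2$. As $\delta>3/4$, the set $U$ contains more than half of the even residues and more than half of the odd residues. Hence $T:=\{x\in\Z_{q_1}:|U(x)|>q_2/2\}$ contains residues of both parities. Let $(n_1,n_2)\in\Z_q$. Since $2^{\eta(2)}\le4k$, Lemma \ref{lem_exceptional} gives
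\[
n_1=v_1^k+v_2^k+x_1^k+\dots+x_{6k}^k\qquad(v_i\in V,\ x_i\in T).
\]
Lift $v_1$ and $v_2$ to $U$ in any way. By Lemma \ref{lem_pairs} we have $\sum_iU(x_i)^{(k)}=\Z_{q_2}$, so the $x_i$ can be lifted to $U$ in such a way that the sum becomes $(n_1,n_2)$.

Suppose that $p$ is odd. As $p\le k+1$, we have $\delta>1-1/p>1/p$, so $V$ contains a non-unit and a unit. By Lemma \ref{lem_exceptional} with $T=V$, the set $(p^{\eta(p)}+1)U^{(k)}$ projects onto $\Z_{q_1}$. Some fibre of $U$ has at least $\delta q_2$ elements, so by induction $r(q_2)U^{(k)}$ contains a set $\{c\}\times\Z_{q_2}$. Adding these two sets proves the claim.
\end{proof}

\section{Long progressions}\label{sec_ap}

It remains to prove Proposition \ref{prop_ap}. In this section $P$ is a large integer, and
\[
N:=P^k,\qquad K:=[P]^{(k)},\qquad A':=A\cap K.
\]
By \eqref{eq_density}, $|A'|>\frac34|K|$.

\subsection{Weyl sums}

We quote two bounds for $f(\alpha):=\sum_{x\in[P]}e(\alpha x^k)=P\widehat{\mu_K}(\alpha)$. Let $q\ge1$, $(a,q)=1$ and $\epsilon>0$. The first bound is
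\begin{equation}\label{eq_major}
f(\alpha)\ll_\epsilon P(q+N|q\alpha-a|)^{-1/k}+q^\epsilon(q+N|q\alpha-a|)^{1/2}.
\end{equation}
This is \cite[Theorems 4.1 and 4.2]{Vau} together with the elementary estimate $\int_0^Pe(\beta x^k)\,dx\ll P(1+N|\beta|)^{-1/k}$. The second \cite[Theorem 5]{Bou} states that, if $k\ge3$ and $|q\alpha-a|\le1/q$, then
\begin{equation}\label{eq_minor}
f(\alpha)\ll_\epsilon P^{1+\epsilon}\big(q^{-1}+P^{-1}+qP^{-k}\big)^{1/(k^2-k)}.
\end{equation}

\begin{Lemma}\label{lem_weyl}
For every $\alpha\in[0,1]$ there are integers $q\ge1$ and $0\le a\le q$ such that
\[
\widehat{\mu_K}(\alpha)\ll(q+N|q\alpha-a|)^{-1/k}+P^{-1/(k^2-1)}.
\]
\end{Lemma}

\begin{proof}
Dirichlet's theorem gives coprime $a$ and $q$ with $0\le a\le q\le P^{k-1}$ and $|q\alpha-a|\le P^{1-k}$. If $q\le P$, use \eqref{eq_major}, whose last term is $O(P^{1/2+\epsilon})$. If $q>P$, then $k\ge3$, and \eqref{eq_minor} gives $f(\alpha)\ll P^{1-1/(k^2-k)+\epsilon}$. Both exponents are less than $1-1/(k^2-1)$ when $\epsilon$ is small.
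\end{proof}

\subsection{A sumset of positive density}

\begin{Lemma}\label{lem_dense}
The set $X:=tA\cap[(k+2)N]$ has $\gg N$ elements.
\end{Lemma}

\begin{proof}
Let $\theta=1-1/k$. We first show that, for $0\le j\le m$ and large $M$,
\begin{equation}\label{eq_ranges}
|jA\cap[0,M]|\gg M^{1-\theta^j}.
\end{equation}
This is trivial for $j=0$. Assume it for $j$, and put $y=\lfloor(M/2)^{1/k}\rfloor$ and $H=(y/2)^{k-1}\gg M^\theta$. By \eqref{eq_density} there are at least $y/4$ elements $x\in B\cap(y/2,y]$. Their $k$th powers are more than $H$ apart, so the sets $x^k+(jA\cap[0,H])$ are disjoint. They lie in $(j+1)A\cap[0,M]$ and together have $\gg M^{1/k}M^{\theta(1-\theta^j)}=M^{1-\theta^{j+1}}$ elements. This proves \eqref{eq_ranges}.

By the choice of $m$ we have $\theta^{m+1}\le\exp(-(m+1)/k)<2/k^2$, so $k\theta^m<2/(k-1)$. Therefore $D:=mA\cap[N]$ satisfies $|D|\gg NP^{-2/(k-1)}$.

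Let $g$ be the convolution of $\mu_D$ with $k+1$ copies of $\mu_{A'}$. It is supported on $X$ and has sum $1$, so $1/|X|\le\|g\|_2^2$ by the Cauchy--Schwarz inequality. We now use the pointwise bound $\mu_{A'}\le2\mu_K$, then Parseval's identity, and then Lemma \ref{lem_weyl} together with $|\widehat{\mu_D}|\le1$:
\begin{align*}
\|g\|_2^2&\ll\int_0^1|\widehat{\mu_K}(\alpha)|^{2k+2}|\widehat{\mu_D}(\alpha)|^2\,d\alpha\\
&\ll\sum_{q\ge1}\sum_{a=0}^q\int_\R\frac{d\alpha}{(q+N|q\alpha-a|)^{2+2/k}}+P^{-2/(k-1)}\int_0^1|\widehat{\mu_D}(\alpha)|^2\,d\alpha\\
&\ll\frac1N\sum_{q\ge1}q^{-1-2/k}+\frac{P^{-2/(k-1)}}{|D|}\ll\frac1N.\qedhere
\end{align*}
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Proposition \ref{prop_ap}]
Let $P$ be the largest integer with $4(k+3)P^k\le n$, so that $N\gg n$. Take $X$ from Lemma \ref{lem_dense} and put $S:=X+A'\subseteq[(k+3)N]$. Then $2S\subseteq(2t+2)A\cap[1,n/2]$. Since $|S|\ll|X|$, we can fix $\epsilon>0$, independent of $n$, with $2\epsilon(|S|/|X|)^{1/2}\le1/12$.

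By Lemma \ref{lem_weyl} there is an integer $C$, also independent of $n$, with the following property. If $n$ is large and $|\widehat{\mu_K}(\alpha)|>\epsilon$, then $\|q\alpha\|\le C/N$ for some $q\in[C]$. Put
\[
W:=C!,\qquad J:=\Big\lfloor\frac{\epsilon N}{2\pi CW}\Big\rfloor,\qquad Q:=\{W,2W,\dots,JW\}.
\]
For such $\alpha$ we have $\|W\alpha\|\le CW/N$, and hence $|1-\widehat{\mu_Q}(\alpha)|\le2\pi J\|W\alpha\|\le\epsilon$. It follows that
\[
|\widehat{\mu_K}(\alpha)|\,|1-\widehat{\mu_Q}(\alpha)|\le2\epsilon\quad\text{for all }\alpha\in[0,1].
\]
By Parseval's identity, the function $F:=\mu_X*\mu_K$ therefore satisfies $\|F-F*\mu_Q\|_2\le2\epsilon|X|^{-1/2}$. By the definition of $S$ we have $\sum_{x\in S}F(x)\ge|A'|/|K|>3/4$. So the Cauchy--Schwarz inequality gives
\[
\sum_yF(y)\frac{|S\cap(y+Q)|}{J}=\sum_{x\in S}F*\mu_Q(x)>\frac34-2\epsilon\Big(\frac{|S|}{|X|}\Big)^{1/2}\ge\frac23.
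\]
As $F$ is non-negative with sum $1$, there is $y$ for which $I:=\{j\in[J]:y+jW\in S\}$ omits fewer than $J/3$ elements of $[J]$.

Let $h$ be an integer with $2J/3\le h\le J$. Each of $I$ and $h+1-I$ contains more than half of $[h]$, so these sets meet, and $2y+(h+1)W\in2S$. As $h$ varies, we obtain a progression with difference $W$ and at least $J/3\gg n$ terms.
\end{proof}

\end{document}
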